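\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{question}{Question}

\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Irreducible bridge surfaces for iterated torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the irreducible bridge splittings of generic iterated torus knots. For an $n$-fold iterated torus knot they occur precisely in genus $0,\dots,n+1$, and their number grows exponentially with the genus. We also find cables of torus knots with irreducible splittings of arbitrarily large genus. Thus both parts of a conjecture of Zupan are false.
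\end{abstract}

\section{Introduction}

A $(g,b)$-bridge surface for a knot $K\subset S^3$ is a genus $g$ Heegaard surface that cuts $K$ into two families of $b$ trivial arcs. Stabilization, perturbation and meridional stabilization turn one bridge surface into infinitely many, so the classification problem is to list the \emph{irreducible} surfaces, which do not arise from these moves. This has been done for the unknot \cite{otal,hs1}, for 2-bridge knots \cite{schartom} and for torus knots. Ozawa proved that a torus knot has only one irreducible bridge sphere \cite{ozawa}. Zupan proved that, if the knot is not 2-bridge, its only other irreducible bridge surface is a $(1,1)$-surface \cite{zupan}.

Iterated torus knots are the next case. Let $K_{-1}$ be the unknot, and for $0\le j\le n$ let $K_j$ be the $(p_j,q_j)$-cable of $K_{j-1}$, with winding number $q_j\ge2$. We normalize the torus knot $K_0$ by $|p_0|>q_0$. Zupan showed that $K_n$ has a unique irreducible bridge sphere \cite{zupan1}, and under a condition on the parameters he computed its bridge number in every genus \cite{zupan2}; see \cite{owad,wz} for related work on other cables. He conjectured in \cite{zupan} that $K_n$ has exactly one irreducible bridge surface of each genus $0,\dots,n+1$, and none of larger genus.

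We disprove both assertions and give the correct classification for generic parameters. Define sets of integers by $B_{-1}=\{0\}$, $B'_{-1}=\emptyset$ and
\[
B_j=\{p_jq_j\}\cup q_j^2B_{j-1},\qquad
B'_j=\{p_jq_j\}\cup\{(q_j-1)p_j+q_js: s\in B'_{j-1}\}.
\]
The set $B_j$ contains the boundary slopes of $K_j$, while $B_j'$ is auxiliary. Call $K_n$ \emph{generic} if every $q_j$ is at least $3$ and
\[
|p_j-sq_j|\ge q_j+2\qquad\text{for } 1\le j\le n \text{ and } s\in B_{j-1}\cup B'_{j-1}.
\]
Given the earlier parameters and $q_j\ge 3$, this excludes finitely many $p_j$. By induction, the inequalities hold whenever $|p_j|\ge q_j(|p_{j-1}|q_{j-1}+2)$ for all $j\ge1$. Put
\[
\nu_j=\begin{cases}
1&\text{if $j=0$ and $|p_0|=q_0+1$,}\\
3&\text{if $p_j\not\equiv\pm1 \pmod{q_j}$,}\\
2&\text{otherwise.}
\end{cases}
\]

\begin{mtheorem}
Let $K_n$ be a generic iterated torus knot. For $0\le g\le n+1$, it has exactly $\nu_0\nu_1\cdots\nu_{g-2}$ irreducible bridge surfaces of genus $g$, and each is a $(g,\,q_gq_{g+1}\cdots q_n)$-surface. Every bridge surface of genus greater than $n+1$ is reducible.
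\end{mtheorem}

Empty products equal $1$. The generic knots with $n=0$ are the torus knots that are not 2-bridge, so that case is the theorem of Ozawa and Zupan. A generic knot satisfies Zupan's conjecture only when $n=0$, or when $n=1$ and $|p_0|=q_0+1$. For example, the $(5,3)$-cable of the $(7,5)$-torus knot has five irreducible bridge surfaces: a $(0,15)$-surface, a $(1,3)$-surface and three $(2,1)$-surfaces.

Two further results concern the genus bound for other parameters. Call $K_n$ \emph{nondegenerate} if $|p_j-sq_j|\ne1$ for all $1\le j\le n$ and $s\in B_{j-1}$.

\begin{theorem}\label{bounded}
For every iterated torus knot $K_n$, the irreducible bridge surfaces have bounded genus and bounded bridge number. The genus is at most $n+1$ if $K_n$ is nondegenerate and $|p_j-sq_j|>q_j$ for all $1\le j\le n$ and $s\in B_{j-1}\setminus\{p_{j-1}q_{j-1}\}$.
\end{theorem}

The second statement applies to every algebraic knot with $p_j\ge p_{j-1}q_{j-1}q_j+2$ for all $j\geq 1$. Some hypothesis of this kind is needed.

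\begin{theorem}\label{high}
Suppose that $n\ge1$ and $|p_n|<q_n$, and let $h$ be the Seifert genus of $K_{n-1}$. Then $K_n$ has an irreducible $(2h,|p_n|)$-surface.
\end{theorem}

Here $2h>n+1$ unless $n=1$ and $K_0$ is a trefoil, and $h$ is unbounded already for $n=1$.

Following \cite{zupan}, we divide bridge surfaces into three classes. Section \ref{strongly} treats strongly irreducible surfaces by cutting along the cabling annulus, as in \cite{zupan2,zupan}. We do this for surfaces of any nonintegral slope, and a slope inequality (Lemma \ref{arcs}) drives the induction. That section also proves Theorem \ref{high}, whose examples are relatives of the twisted splittings of Casson and Gordon described in \cite{morsch}. Section \ref{weak} treats weakly reducible surfaces. It includes the classification of Heegaard splittings of $E(K_m)$ that we need; compare Schultens' structure theorem for graph manifolds \cite{schul2}. Section \ref{esscan} treats essentially cancelable surfaces. In Section \ref{distinct} we tell the resulting surfaces apart by adapting the torsion invariants of Lustig and Moriah \cite{lm1,lm2} to bridge splittings and showing that they survive cabling. Section \ref{conc} assembles the proofs.

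\section{Preliminaries}\label{pre}

We write $N(\cdot)$ and $\eta(\cdot)$ for closed and open regular neighborhoods, $E(K)$ for the exterior of $K$, and $\Delta(r,r')$ for the intersection number of two slopes. The meridional slope $\infty$ counts as nonintegral.

Bridge surfaces have $b\ge1$. We also use them for knots in a solid torus, where one side is a compression body. We identify a bridge surface $\Sigma$ with $\Sigma_K=\Sigma\setminus\eta(K)$, and consider it up to isotopy in the exterior. It is \emph{stabilized} if two compressing disks on opposite sides meet once, and \emph{perturbed} if two bridge disks on opposite sides meet in a single point of $K$. It is \emph{meridionally stabilized} if it comes from a $(g-1,b+1)$-surface by tubing along one of the trivial arcs. It is \emph{weakly reducible} if it has disjoint compressing disks on opposite sides. Stabilized bridge surfaces are weakly reducible, as are perturbed surfaces of positive genus, and meridional stabilization preserves weak reducibility.

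If $K$ lies in a closed separating surface, we may push one arc of $K$ to one side and the complementary arc to the other. This \emph{1-bridge position} does not depend on the arc.

Let a torus $F$ disjoint from $K$ cut the ambient manifold into two parts, each with a Heegaard or bridge splitting. The two compression bodies next to $F$ are collars of $F$ with handles and trivial arcs attached. Collapsing both collars to $F$, with the attaching disks kept disjoint, gives the \emph{amalgamation}, of genus $g_1+g_2-1$. Amalgamation is well defined and associative \cite[Proposition 3.1]{lack}. The same proof applies to bridge splittings, which are Heegaard splittings of the exterior by compression bodies in the sense of \cite{cg}. If a factor is stabilized, perturbed or meridionally stabilized, then so is the amalgamation, since its tubes can be kept away from the move.

Choose nested solid tori $U_j=N(K_j)$, $j\geq0$. Put $C_0=E(K_0)$, and for $j\ge1$ put $C_j=U_{j-1}\setminus\operatorname{int}U_j$ and $T_j=\pd U_{j-1}$. A \emph{chain} is a manifold $X=M\setminus\eta(K_j)$, where $M$ is $S^3$ or some $U_l$ with $l\le j$. Its \emph{inner torus} is $\pd N(K_j)$. The solid torus $E(K_{-1})$ and the product $U_j\setminus\eta(K_j)$ are chains. In any other chain, the cabling annulus $A=A_j$ gives a decomposition
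\[
X=V\cup_A X',\qquad V=N(K_{j-1}),\qquad X'\cong M\setminus\eta(K_{j-1}).
\]
The core of $A$ is a Seifert fiber $f$ of $C_j$. It has slope $p_j/q_j$ on $\pd V$ and on $\pd X'$, and slope $p_jq_j$ on the inner torus. If a surface of slope $r$ meets $A$ in spanning arcs and meets $\pd V$ in meridians, then its slope $\sigma$ on $\pd X'$ satisfies
\begin{equation}\label{slope}
r=q_j^2\sigma,
\end{equation}
because its curves on the two tori cobound a horizontal surface.

\begin{lemma}\label{ess}
Every closed incompressible surface in a chain $X$ is parallel to some $T_i$ or to a boundary torus. Let $S\subset X$ be an essential surface without closed components, with boundary on the inner torus. Then $X$ is not a product, the slope of $S$ lies in $B_j$, and $|\chi(S)|$ is bounded in terms of $|\pd S|$. If $j\ge0$, then either $S$ consists of copies of $A$, or $S$ is horizontal in $C_j$ and meets $X'$ in an essential surface.
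\end{lemma}

\begin{proof}
After isotopy, an essential surface is vertical or horizontal in each $C_i$. A surface that is vertical in $C_j$ and reaches $T_j$ does so in the nonintegral slope $p_j/q_j$, which is impossible by induction. For a horizontal surface, apply \eqref{slope} and induct. Compare \cite{gl} and \cite[Section 3]{zupan2}.
\end{proof}

Three constructions will supply our bridge surfaces.

\begin{itemize}
\item The knot $K_j$ lies on the torus $\pd V$. Its 1-bridge position is a $(1,1)$-surface $\Theta_j$, in $U_{j-1}$ if $j\ge1$ and in $S^3$ if $j=0$.
\item If a surface meets $V$ in meridian disks, place $K_j$ on $\pd V$ so that it meets their boundaries minimally. The result is the \emph{cable} of the surface. It is determined up to isotopy, and a $(g,b)$-surface for $K_{j-1}$ gives a $(g,q_jb)$-surface for $K_j$. Cabling commutes with amalgamation.
\item Suppose that $K_{j-1}$ lies with slope $s$ on a closed separating surface whose intersection with $X'$ is essential. Place $K_j$ on $\pd V$ so that it meets the surface minimally, in $2|p_j-sq_j|$ points. If $|p_j-sq_j|<q_j$, we call the result \emph{coiled}.
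\end{itemize}

Each $C_j$ has three \emph{ends}: the exceptional fiber $K_{j-1}$, called the \emph{core}; the inner torus; and the \emph{outer end}, which is $T_j$ if $j\ge1$ and the second exceptional fiber if $j=0$. A neighborhood of two ends and a horizontal arc joining them is one side of a genus two splitting of $C_j$, called \emph{vertical}. We record it by coloring the ends black and white according to their sides.

\begin{theorem}[\cite{schul1,st}]\label{vertical}
An unstabilized Heegaard splitting of $C_j$ is one of the three vertical splittings. An unstabilized splitting of $T^2\times I$ has genus at most two.
\end{theorem}

(The genus three splitting of Schultens' type with all three ends on one side is an amalgamation with a genus two splitting of a neighborhood of the core, so it is stabilized.)

An amalgamation of vertical splittings of $C_0,\dots,C_m$ is a \emph{standard} splitting of $E(K_m)$. It has genus $m+2$. We color its handlebody black. Then the inner torus of $C_m$ is white, and each $T_i$ has opposite colors in the two pieces containing it. There are $3^{m+1}$ such colorings.

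\begin{lemma}\label{flex}
Suppose that $p_j\equiv\pm1\pmod{q_j}$, and that the inner and outer ends of $C_j$ have different colors. Then changing the color of the core does not change the isotopy class of the vertical splitting. The same holds with the two exceptional fibers of $C_0$ exchanged, if $q_0\equiv\pm1\pmod{p_0}$.
\end{lemma}

\begin{proof}
This is the familiar argument for torus knots \cite{brz,moriah}. The side that contains only one end has as a spine that end, joined by an arc to a horizontal loop around the core. The loop may be any curve on $\pd V$ that meets the fiber once. By the congruence it can be chosen to be a longitude of $V$, and then it is isotopic to the core.
\end{proof}

Finally, we need terminology for surfaces of arbitrary slope. Let $X$ be a chain or a solid torus. A \emph{dividing surface} $P\subset X$ is a properly embedded surface without closed components that splits $X$ into a $+$ side and a $-$ side. Its boundary is required to consist of $2k\ge2$ essential curves on the inner torus, of slope $\sigma$ say. A \emph{$\pd$-disk} for $P$ is a boundary compressing disk whose arc on the torus spans an annulus between consecutive curves of $\pd P$. For a bridge surface, these are the bridge disks. A \emph{disk for $P$} is a compressing disk or a $\pd$-disk. Thus $P$ is essential exactly when it has no disks.

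We call $P$ \emph{active} if it has disks on both sides, and disks on opposite sides can be disjoint only when $k=1$ and both are $\pd$-disks. If disks on opposite sides are never disjoint, the active surface $P$ is \emph{strongly irreducible}.

Otherwise, boundary compressing $P$ along two disjoint $\pd$-disks gives a surface $S$ with two boundary curves. Their slope $s$ is a \emph{canceling slope}, and $\Delta(s,\sigma)=1$. The surface $S$ is incompressible, since a compressing disk for $S$ could be pushed off both $\pd$-disks. (A similar observation appears in \cite[Lemma 4.8]{bss}.) In the Dehn filling of slope $\sigma$, the core of the filling lies on the closed surface $\widehat S$ that extends $S$, and $P$ is the associated 1-bridge position.

We call $P$ \emph{peripheral} if $S$ can be a boundary parallel annulus. In that case $\widehat S$ bounds a neighborhood of the core of the filling, and the core can be pushed onto any longitude. So every $s$ with $\Delta(s,\sigma)=1$ is a canceling slope. In the remaining case $S$ is essential, and $P$ is \emph{essentially cancelable}.

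\section{Strongly irreducible surfaces for iterated torus knots}\label{strongly}

We begin with a lemma about arcs on a torus.

\begin{lemma}\label{arcs}
Let $\delta_\pm$ be the arcs in which two disjoint $\pd$-disks on opposite sides of $P$ meet the inner torus, and let $f\ne\sigma$ be a slope. If $k\ge2$, some curve of slope $f$ meets $\pd P$ minimally and misses $\delta_+\cup\delta_-$. If $k=1$, such a curve exists if and only if $\Delta(f,s)\le\Delta(f,\sigma)$, where $s$ is the canceling slope.
\end{lemma}

\begin{proof}
If $k\ge2$, some annulus contains neither arc. Take parallel strands across the other annuli, and do all of the twisting in this one.

If $k=1$, identify the torus with $\R^2/\Z^2$ so that $\pd P=\{y\in\frac12\Z\}$, $\delta_+=\{0\}\times[0,\frac12]$ and $\delta_-=\{\frac12\}\times[\frac12,1]$. Then $\sigma=(1,0)$ and $s=(0,1)$. The curves $x=\frac14$, $x=\frac14+y$ and $x=\frac34-y$ miss both arcs, and their oriented sums realize every class $(a,b)$ with $|a|\le b$. Conversely, lift a curve with the stated properties to $\R^2$. If it lies between $x=i$ and $x=i+1$ for $0\le y\le\frac12$, then it lies between $x=i-1$ and $x=i+2$ for $1\le y\le\frac32$. So it moves by at most one unit strip in each period, and $|a|\le b$.
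\end{proof}

The next lemma is a standard sweep-out argument; see \cite{rs,zupan2}.

\begin{lemma}\label{sweep}
Let $Q\subset X$ be a strongly irreducible dividing surface or Heegaard surface. Let $F$ be an incompressible surface. If both have boundary, assume that their slopes differ and that their boundaries meet minimally. Then $Q$ can be isotoped so that no component of $Q\cap F$ cuts off a disk from $F$.
\end{lemma}

\begin{proof}
Call a circle of $Q\cap F$ trivial if it bounds a disk in $Q$. Suppose that some nontrivial circle or some arc cuts off a disk from $F$, and take an innermost one. After disk swaps along trivial circles, it is the intersection with $Q$ of a disk for $Q$. Label the position of $Q$ by the side of this disk. By strong irreducibility, no position has both labels.

Shrinking a given disk on the $+$ side, we can isotope $Q$ rel boundary so that this disk misses $F$. That position does not have the label $-$. Similarly there is a position without the label $+$. Join the two by a generic isotopy. The intersections with $F$ just before and just after a tangency are disjoint in $Q$, so opposite labels cannot be adjacent. Hence some position is unlabeled. There we remove the trivial circles by isotopy.
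\end{proof}

Taking $F$ to be a meridian disk or a spanning annulus, we obtain two consequences. A strongly irreducible dividing surface in a solid torus must have the slope of the meridian disk, and $T^2\times I$ contains no strongly irreducible dividing surface.

\begin{lemma}\label{cut}
Let $Q$ be a strongly irreducible dividing surface in $X=V\cup_AX'$ whose slope is not the fiber slope. After isotopy, $Q$ meets $A$ in spanning arcs, one of the pieces $Q\cap V$ and $Q\cap X'$ is essential, and the other is strongly irreducible or essentially cancelable. If it is essentially cancelable, with slope $\sigma$ and canceling slope $s$, then $\Delta(f,\sigma)<\Delta(f,s)$.
\end{lemma}

\begin{proof}
By Lemma \ref{sweep} we may assume that $Q\cap A$ consists of spanning arcs. The pieces are then dividing surfaces whose boundaries meet $f$ minimally. A compressing disk for a piece is one for $Q$. A $\pd$-disk for a piece can be slid off $A$, and it is then a $\pd$-disk for $Q$.

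Conversely, take a disk $E$ for $Q$ on the $+$ side that misses $\pd A$ and meets $A$ minimally. The $+$ side meets $A$ in rectangles. If $E$ meets $A$, an outermost arc of intersection cuts off a subdisk $E'$ that misses $\pd X$. If this arc joins opposite sides of its rectangle, then $E'$ is a $\pd$-disk for a piece. Otherwise the arc cuts off a bigon, and by minimality the union of $E'$ and the bigon is a compressing disk for a piece. So some piece has a disk on the $+$ side, and likewise some piece has one on the $-$ side. Disks in different pieces are disjoint. Hence one piece has disks on both sides and the other has none.

Suppose that the former piece has disjoint disks on opposite sides. They must both be $\pd$-disks, since otherwise they give disjoint disks for $Q$. If Lemma \ref{arcs} supplied a curve of slope $f$ missing them, we could take $A$ to be a thin neighborhood of that curve, with the same contradiction. So $k=1$ and $\Delta(f,\sigma)<\Delta(f,s)$ for every canceling slope $s$. In particular the piece is active. It is not peripheral, because some $s$ with $\Delta(s,\sigma)=1$ has $\Delta(f,s)\le\Delta(f,\sigma)$.
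\end{proof}

When $X'$ is a product, none of these alternatives can hold for $Q\cap X'$. This gives the following.

\begin{lemma}\label{cablespace}
For $j\geq 1$, a strongly irreducible dividing surface in $C_j$ has the fiber slope.\qed
\end{lemma}

\begin{proposition}\label{strong}
Let $X$ be a chain and let $r$ be a nonintegral slope.
\begin{enumerate}
\item The active surfaces of slope $r$ in $X$ have bounded Euler characteristic and a bounded number of boundary curves.
\item If $K_n$ is nondegenerate and $X$ contains a strongly irreducible surface of slope $r$, then $r=\infty$.
\item A strongly irreducible surface of slope $\infty$ is either coiled, or the cable of a strongly irreducible or essentially cancelable surface of slope $\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $j$. Peripheral and essentially cancelable surfaces satisfy (1) by Lemma \ref{ess}. So let $Q$ be strongly irreducible of slope $r$. Then $X$ is neither a product nor a solid torus, and Lemma \ref{cut} applies. Write $(p,q)=(p_j,q_j)$, $P=Q\cap V$ and $Q'=Q\cap X'$.

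\emph{Case 1: $P$ is essential.} Then $P$ consists of an even number of meridian disks, and $Q'$ has the nonintegral slope $\sigma=r/q^2$. The inductive bound for $Q'$ bounds $|Q\cap A|$, and so gives (1). If $r=\infty$, then $Q$ is the cable of $Q'$, which gives (3). If $Q'$ is strongly irreducible, (2) follows by induction.

Suppose that $Q'$ is essentially cancelable, with canceling slope $s\in B_{j-1}$. Put $a=|p-sq|=\Delta(f,s)$. We have $\sigma=s+1/i$ for an integer $i$, where $i=0$ means $\sigma=\infty$. Thus
\[
\Delta(f,\sigma)=|i(p-sq)-q|.
\]
Counting the arcs in $A$ gives $2\Delta(f,\sigma)=q\,|P|$, so $q$ divides $\Delta(f,\sigma)$. Hence $q$ divides $i$. If $i\neq0$, then since $\Delta(f,\sigma)\ne0$ we get
\[
\Delta(f,\sigma)=q\,\bigl|(i/q)(p-sq)-1\bigr|\ge q\max\{1,a-1\}\ge a.
\]
This contradicts Lemma \ref{cut}. Therefore $r=\infty$.

\emph{Case 2: $Q'$ is essential.} Let it have $2k$ boundary curves of slope $s\in B_{j-1}$, and put $a=|p-sq|$. The curves $\pd P$ are not meridians of $V$, since otherwise $r=q^2s$ would be an integer. So $P$ is essentially cancelable, and it cancels to two meridian disks. Hence $P$ is an annulus of some integral slope $u$. Counting the arcs in $A$ and applying Lemma \ref{cut}, we find
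\[
ka=|p-uq|<q.
\]
This bounds $k$ and $|Q\cap A|$, so (1) follows from Lemma \ref{ess}.

Under the natural identification of $\pd V$ with $\pd X'$, the curves $\pd P$ and $\pd Q'$ agree exactly when $r=\infty$. So $r=\infty$ if and only if $u=s$. In that case $k=1$ and $Q$ is coiled. If $u\ne s$, then $u$ and $s$ are the two integers adjacent to $p/q$, so $q=ka+a$. As $a$ is prime to $q$, we get $a=1$, and $K_n$ is degenerate.
\end{proof}

We can now produce the surfaces of large genus.

\begin{proof}[Proof of Theorem \ref{high}]
Write $(p,q)=(p_n,q_n)$. The knot $K_{n-1}$ is fibered, so it lies with slope $0$ on a genus $2h$ Heegaard surface made of two fibers. Let $\Sigma$ be the corresponding coiled surface. It meets $V$ in an annulus $P$, and the two halves of $V$ contain bridge disks for all arcs of $K_n$. So $\Sigma$ is a $(2h,|p|)$-surface.

Suppose that $\Sigma$ has disjoint compressing disks on opposite sides. Keeping them disjoint, make their boundaries meet the arcs $\Sigma\cap A$ minimally, and remove circles of intersection with $A$. Both pieces of $\Sigma$ are incompressible, so both disks meet $A$, and their outermost subdisks are $\pd$-disks for pieces. The piece in $X'$ is essential. We therefore get disjoint $\pd$-disks for $P$ on opposite sides, and both miss $\pd A$. The canceling slope is the meridian of $V$, so Lemma \ref{arcs} gives $q\le|p|$, a contradiction. Thus $\Sigma$ is not weakly reducible. In particular it is neither stabilized nor perturbed.

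Suppose that $\Sigma$ is a meridional stabilization of a $(2h-1,|p|+1)$-surface $\Sigma'$. Then $\Sigma'$ is not weakly reducible. It has positive genus and at least two bridges, so it is strongly irreducible. By Proposition \ref{strong}(3), it is coiled or a cable.

If $\Sigma'$ is coiled, then $|p|+1=|p-sq|<q$ for some $s\in B_{n-1}$. This forces $s=\pm1$, whereas every element of $B_{n-1}$ is divisible by some $q_i$.

If $\Sigma'$ is a cable, then $\Sigma$ is obtained by tubing along one of $q\geq2$ parallel arcs in $V$, say on the $+$ side. The parallelism gives a bridge disk for $\Sigma$ on the $+$ side that lies in $V$. On the $-$ side, the arcs of $K_{n-1}$ are parallel to arcs of $K_n$ and so are trivial. Hence that side has a nonseparating compressing disk that misses $V$. These two disks show that $\Sigma$ is weakly reducible, a contradiction.
\end{proof}

\section{Weakly reducible surfaces for iterated torus knots}\label{weak}

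We first express weakly reducible surfaces as amalgamations. The argument is that of Casson and Gordon \cite{cg}, which was extended to bridge surfaces by Hayashi and Shimokawa \cite{hs2}. We use two known results.

The first is Haken's lemma in the form \cite[Lemma 1.1]{cg}. In an irreducible manifold with a Heegaard splitting, a compressing disk for the negative boundary can be rechosen to meet the splitting surface in one curve and to miss complete disk systems for the two compression bodies.

The second is that Heegaard surfaces of $S^3$ and bridge surfaces of the unknot are standard \cite{wald,otal,hs1}. Those of positive genus are stabilized, and each bridge sphere is obtained from the 1-bridge sphere by perturbations and is determined by $b$.

\begin{lemma}\label{amalg}
Let $\Sigma$ be either an irreducible bridge surface for $(M,K_n)$, where $M$ is $S^3$ or some $U_l$, or an unstabilized Heegaard surface for a chain. If $\Sigma$ is weakly reducible, then it is an amalgamation along a torus that is incompressible in the exterior. Each factor that is a Heegaard surface has genus at least two.
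\end{lemma}

\begin{proof}
Compress $\Sigma$ along disjoint nonempty systems $\mathcal D_+$ and $\mathcal D_-$ of compressing disks on the two sides, and call the result $S$. A component of $S$ is \emph{mixed} if it contains scars of both systems. Mixed components exist because $\Sigma$ is connected.

No mixed component is a sphere or an annulus. Otherwise, choose a curve in it that separates the two kinds of scars, and also the two boundary curves if there are any. This curve is neither trivial nor boundary parallel in $\Sigma$, and on each side it bounds a disk that meets the knot at most once. By Lemma \ref{ess}, the two disks bound a ball that meets the knot in nothing or in an unknotted arc. So $\Sigma$ has a connected summand which is a Heegaard surface of $S^3$ or a bridge surface of the unknot, and which is not the trivial one. The summand is stabilized, or it is a perturbed bridge sphere with a canceling pair that avoids any given puncture. Then $\Sigma$ is stabilized or perturbed, a contradiction.

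Choose the systems to minimize the sum of $(2-\chi)^2$ over the components of $S$. Suppose that $S$ has a compressing disk $E$, lying below $S$ say. The region below $S$ is split by the surface obtained from $\Sigma$ by compressing along $\mathcal D_-$ alone, and $\mathcal D_+$ determines its upper compression body. By Haken's lemma, we may assume that $E$ meets this surface in one curve and misses a new complete disk system for the upper compression body. That system is nonempty because there are no mixed spheres. Slide it off the tubes dual to $\mathcal D_-$, use it in place of $\mathcal D_+$, and add the lower half of $E$ to $\mathcal D_-$. The effect on $S$ is a compression, contrary to minimality.

By Lemma \ref{ess}, a mixed component $F$ is therefore an incompressible torus. It consists of a subsurface of $\Sigma$ together with compressing disks. Cutting the two sides of $\Sigma$ along these disks and adding collars of $F$ gives splittings of the two components of the complement of $F$. Their amalgamation is $\Sigma$. If a Heegaard factor had genus one, the part of $\Sigma$ on its side of $F$ would consist of disks bounded by scars. This is impossible, since the scars have essential boundaries.
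\end{proof}

\begin{lemma}\label{siheeg}
Let $X$ be a chain containing at least two of the $C_i$, and let $H$ be a strongly irreducible Heegaard surface for $X$. Then $K_n$ is degenerate, and the genus of $H$ is bounded in terms of $X$.
\end{lemma}

\begin{proof}
Write $X=X'\cup_TC_j$ with $T=T_j$. By Lemma \ref{sweep}, we may isotope $H$ to meet $T$ in essential curves, and we take their number $2k$ to be minimal. A compression body contains no essential torus of $X$, so $k\ge1$. The two pieces of $H$ are dividing surfaces with boundary on $T$. Our results apply to $C_j$ with either boundary torus as the inner one, since a fiber-preserving homeomorphism exchanges them.

By minimality, no component of a piece is a boundary parallel annulus. So if $E$ is a $\pd$-disk for a piece, with its arc in the annulus $G\subset T$, then the frontier of $N(E\cup G)$ is a compressing disk for $H$. The outermost arc argument of Lemma \ref{cut} now shows that one piece is essential and the other has disks on both sides.

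The latter piece is active. Indeed, a disjoint pair of disks on opposite sides yields a weak reduction of $H$, unless both are $\pd$-disks and their annuli share a curve. If the annuli share exactly one curve, an isotopy across the two disks replaces three essential curves of $H\cap T$ by one, contrary to minimality. So $k=1$. The piece is not peripheral, since $H$ would then miss a parallel copy of $T$.

Suppose that $H\cap C_j$ is essential. Then it consists of vertical annuli, and $H\cap X'$ is active of slope $p_j/q_j$. Proposition \ref{strong}(1) bounds the genus. If $H\cap X'$ is strongly irreducible, then $K_n$ is degenerate by Proposition \ref{strong}(2). If it is essentially cancelable, then $\Delta(p_j/q_j,s)=1$ for some $s\in B_{j-1}$, and again $K_n$ is degenerate.

Suppose instead that $H\cap X'$ is essential, of slope $s\in B_{j-1}$. By Lemma \ref{cablespace}, $H\cap C_j$ is essentially cancelable, so it cancels to a vertical annulus. Thus $\Delta(p_j/q_j,s)=1$ and $k=1$, and Lemma \ref{ess} bounds the genus.
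\end{proof}

\begin{proposition}\label{heeg}
Let $0\le m\le n$. The unstabilized Heegaard splittings of $E(K_m)$ have bounded genus. If $K_n$ is nondegenerate, they are standard.
\end{proposition}

\begin{proof}
By Lemma \ref{amalg} and induction on the genus, such a splitting is an amalgamation of splittings of chains, none of them weakly reducible. Some of these chains may be products, and we amalgamate consecutive products. All factors are unstabilized, so Theorem \ref{vertical} and Lemma \ref{siheeg} bound the genus.

In the nondegenerate case, each chain that is not a product is a single $C_i$. Absorb each product into a neighboring $C_i$ and apply Theorem \ref{vertical}.
\end{proof}

We also need to discard amalgamations along $\pd U_n$. The following extends an argument in \cite[Section 4]{zupan}.

\begin{lemma}\label{remov}
The amalgamation of a standard splitting of $E(K_n)$ with the peripheral $(1,1)$-surface for $K_n$ in $U_n$ is stabilized.
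\end{lemma}

\begin{proof}
By associativity it suffices to amalgamate with a vertical splitting $H$ of $C_n$. The result is obtained by pushing $K_n$ onto $H$ along a spanning annulus and passing to 1-bridge position. It is enough to find disks on opposite sides of $H$ that meet once, one of which misses this copy of $K_n$. For then we push $K_n$ toward the side of that disk, except for a short arc that avoids the other disk.

The surface $H$ consists of vertical tori $F_1$ and $F_2$ around two ends, joined by a horizontal tube. Suppose that $F_1$ surrounds $K_n$. Push $K_n$ to a fiber of $F_1$. Use the meridian disk inside $F_1$, and the vertical annulus from $F_1$ to $F_2$ cut along the tube. The second disk misses $K_n$.

If neither torus surrounds $K_n$, let $F_1$ surround the core, and push $K_n$ onto $F_2$. The two tori are parallel in $C_n\cup U_n$. Use the meridian disk inside $F_1$, and a longitudinal annulus from $F_1$ to $F_2$ cut along the tube. The first disk misses $K_n$.
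\end{proof}

\section{Essentially cancelable bridge surfaces}\label{esscan}

\begin{lemma}\label{cancel}
Suppose that $K_n$ is nondegenerate, and let $P$ be an essentially cancelable surface of slope $\infty$ in a chain $M\setminus\eta(K_j)$. Then $P$ is the 1-bridge sphere if $j=-1$, and $P=\Theta_j$ if $j\ge0$.
\end{lemma}

\begin{proof}
Let $P$ cancel to the essential surface $S$. If $j=-1$, then $S$ is a pair of disks. If $S=A_j$, then $P=\Theta_j$. By Lemma \ref{ess}, the remaining case is that $S$ is horizontal in $C_j$. We show that $P$ is then weakly reducible, which is impossible for an active surface.

For $j=0$, the surface $S$ is a pair of Seifert surfaces of a torus knot, and the weak reducibility of $P$ is \cite[Lemma 5.1]{zupan}. So let $j\geq1$. The slope of $S$ is $q_j^2s$ with $s\in B_{j-1}$, and each curve of $\pd S$ meets a fiber
\[
d=q_j|p_j-sq_j|\ge4
\]
times. Let $A'\subset C_j$ be a vertical annulus that joins the two boundary tori and misses $A$. The surface $S$ cuts each of $A$ and $A'$ into $2d$ rectangles, which alternate between its sides.

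Let $D_-$ be a rectangle of $A$ on the $-$ side. Let $R$ be a rectangle of $A'$ on the $+$ side. Its outer edge spans an annulus $G$ of $T_j\setminus S$, and we let $D_+$ be the frontier of $N(R\cup G)$ in the $+$ side of $C_j$. The rectangles $D_+$ and $D_-$ are disjoint. Each has two edges on $\pd N(K_j)$ and two edges that are essential arcs of $S$. For $D_+$ this holds because the curves $S\cap T_j$ are essential and the components of $S\cap C_j$ have negative Euler characteristic.

Give $\pd N(K_j)$ coordinates $(x,y)\in(\R/d\Z)\times(\R/\Z)$ as follows. The meridians are the lines $x=\text{const}$, the curves $\pd S$ are $y=0$ and $y=\frac12$, and the fibers are the lines $x-y=\text{const}$. We regard $x$ as a coordinate on $K_j$. We may assume that the inner edges of the $d$ choices of $R$ project to the intervals $[i,i+\frac12]$, $i\in\Z/d\Z$.

Each edge of $D_-$ on $\pd N(K_j)$ projects to an interval $[i+\frac12+\eps,\,i+1+\eps]$ with $0<\eps<1$, and this meets exactly one of the previous intervals. Since $d\ge3$, we can choose $R$ so that its interval $I$ misses both intervals of $D_-$.

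Extend $D_\pm$ across the two halves of $N(K_j)$, preserving $x$, to disjoint disks with boundary on $\widehat S$. Their boundaries are essential in $\widehat S$, because their edges are essential in $S$. The first disk meets $K_j$ only near $I$, and the second only away from $I$. Push $K_j$ to the $-$ side near $I$ and to the $+$ side elsewhere. In this 1-bridge position, $D_+$ and $D_-$ are disjoint compressing disks for $P$.
\end{proof}

\section{Distinguishing the surfaces}\label{distinct}

In this section $K_n$ is generic. For $0\le m\le n$ and a standard splitting $H$ of $E(K_{m-1})$, let $\Sigma_m(H)$ be the amalgamation of $H$ with $\Theta_m$. For $m=0$ this means $\Theta_0$ itself. Let $\Sigma_n(H)$ be its $(n-m)$-fold cable, which is an $(m+1,\,q_{m+1}\cdots q_n)$-surface for $K_n$.

We first define an invariant. A \emph{volume} on a complex vector space is the absolute value of a nonzero form of top degree. Let $K$ be one of the $K_j$, with group $\pi$ and meridian $\mu$. A representation of $\pi$ on a finite-dimensional complex vector space $W$ is \emph{admissible} if all determinants have modulus one and the peripheral subgroup is diagonalizable with eigenvalues of modulus one. Put $L=(\mu-1)W$ and
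\[
Z(K)=\{u\colon\pi\to W \mid u(\gamma\delta)=u(\gamma)+\gamma u(\delta),\ u(\mu)\in L\}.
\]
Fix volumes on $W$ and $L$. Since $K$ is prime, the centralizer of $\mu$ is the peripheral subgroup. So for any meridian $\omega=\gamma\mu\gamma^{-1}$, the element $\gamma$ transports the volume on $L$ to a well-defined volume on $(\omega-1)W$.

Let $Y$ be a side of a $(g,b)$-surface. The free group $F=\pi_1(Y\setminus K)$ has a basis $\gamma_1,\dots,\gamma_g,\omega_1,\dots,\omega_b$ in which the $\omega_i$ are positive meridians of the $b$ arcs. The map $F\to\pi$ is onto, so evaluation on this basis is an injection
\[
Z(K)\longrightarrow W^g\oplus\bigoplus_{i=1}^b(\omega_i-1)W.
\]
If it is bijective, we call the representation \emph{sharp} for $Y$. We then let $\vol_Y$ be the pullback of the product volume to $Z(K)$.

\begin{lemma}\label{inv}
The volume $\vol_Y$ depends only on the isotopy class of $Y$.
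\end{lemma}

\begin{proof}
Each basis identifies the space of all cocycles $F\to W$ with $W^{g+b}$. A Nielsen move changes this identification by a map whose determinant has modulus one, so the space has a canonical volume. The target of the evaluation map is the kernel of the surjection $u\mapsto(u(\omega_i))_i$ from this space to $\bigoplus_i W/(\omega_i-1)W$.

A change of basis replaces each $\omega_i$ by a conjugate $\omega_i'=\gamma\omega_i\gamma^{-1}$, up to reordering, and $u(\omega_i')\equiv\gamma u(\omega_i)$ modulo $(\omega_i'-1)W$. So the volume on the quotient is independent of the basis, and hence so is the volume on the kernel. Finally, an isotopy changes $F\to\pi$ by a conjugation. This is induced by an inner automorphism of $F$, because $F\to\pi$ is onto.
\end{proof}

Tubing $\Theta_m$ along one of its two arcs gives a vertical splitting of $C_m$, in which $K_m$ is joined either to the core or to the outer end. Hence, for each side $Y$ of $\Sigma_m(H)$, the manifold $Y\setminus\eta(K_m)$ is the handlebody of a standard splitting of $E(K_m)$.

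Record its coloring as follows. Set $\eps_i=1$ if the core of $C_i$ is black, and $\eps'_i=1$ if the outer end of $C_i$ is black in $C_i$. Set them to $0$ otherwise. For $m\ge1$, the side containing the handlebody of $H$ has $\eps'_m=1$, and its coloring extends that of $H$. The other side has $\eps_m'=0$.

Let $d_0=|p_0|$, and let $d_i=|p_i-p_{i-1}q_{i-1}q_i|$ for $i\ge1$. Call $\eps_i$ \emph{rigid} if $p_i\not\equiv\pm1\pmod{q_i}$, and call $\eps'_i$ \emph{rigid} if $q_i\not\equiv\pm1\pmod{d_i}$. By genericity every $\eps'_i$ is rigid, except for $\eps'_0$ when $|p_0|=q_0+1$.

\begin{lemma}\label{base}
Let $Y$ and $Y'$ be sides of surfaces $\Sigma_m(H)$ and $\Sigma_m(H')$ whose colorings differ in a rigid entry. For each $t\neq\pm1$ with $|t|=1$, there is an admissible representation of $\pi_1E(K_m)$ in $SL_2(\mathbb C)$ that is sharp for $Y$ and $Y'$, kills the fiber of $C_m$, and gives $\mu$ the eigenvalues $t^{\pm1}$. The ratio $\vol_Y/\vol_{Y'}$ is independent of $t$ and is not $1$.
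\end{lemma}

\begin{proof}
Join the three ends of each $C_i$ by a horizontal tripod, and join the tripods across the tori $T_i$. Use the resulting tree as a base point. Let $x_i,y_i,z_i$ be horizontal loops around the core, the outer end and the inner torus of $C_i$. Killing the regular fibers of all the pieces turns $\pi_1E(K_m)$ into the tree product of the groups
\[
\Gamma_i=\langle x_i,y_i,z_i\mid x_iy_iz_i=x_i^{q_i}=y_i^{d_i}=z_i^{d_{i+1}}=1\rangle,
\]
amalgamated by $z_{i-1}=y_i^{\pm q_i}$. For $i=m$ the last relation is omitted, and $z_m=\mu^{\pm1}$. The core of $C_i$ becomes $x_i^{\pm p_i}$, and the second exceptional fiber of $C_0$ becomes $y_0^{\pm q_0}$.

Choose a primitive $q_i$th root of unity $\xi_i$ and a primitive $d_i$th root of unity $\psi_i$ for each $i$. All of these orders are at least $3$. Any three numbers occur as the traces of two elements of $SL_2(\mathbb C)$ and their product. So we can represent each $\Gamma_i$ on $W=\mathbb C^2$ in such a way that $x_i$, $y_i$, $z_{i-1}$ and $z_m$ have eigenvalues $\xi_i^{\pm1}$, $\psi_i^{\pm1}$, $\psi_i^{\pm q_i}$ and $t^{\pm1}$. After conjugation these representations fit together. Here $L=W$, so any free basis of $\pi_1(Y\setminus K_m)$ computes $\vol_Y$.

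We read off such a basis from the coloring. In $C_i$, a spine of the black side consists of the black ends and their legs. If only one end is black, it also includes a loop around one white end. Amalgamation replaces each black torus by the leg that continues into the neighboring piece, where that leg is a vertical arc of the white compression body. So select two ends in each $C_i$, including all the black ones. A selected white end contributes its loop $x_i$, $y_i$ or $z_i$. A black exceptional fiber contributes itself, and a black torus contributes nothing. These $m+2$ elements form a basis.

Let $Z_i$ be the space of cocycles on $\Gamma_i$. None of $x_i,y_i,z_i$ has eigenvalue $1$, so the power relations impose no condition on a cocycle. Evaluation on any two of the three loops therefore identifies $Z_i$ with $W^2$, and the three identifications give the same volume. Define
\[
\bigoplus_{i=0}^m Z_i\longrightarrow W^{m+2}\oplus W^m
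\]
by recording the values of $(u_0,\dots,u_m)$ on our basis, together with the differences $u_i(y_i)-u_{i-1}(y_i)$ for $1\le i\le m$.

Order the pieces so that each $T_i$ is white in the earlier of its two pieces. Using the selected ends as coordinates, the map is block triangular. We compute its diagonal blocks from the identity $u(x^k)=(x^k-1)(x-1)^{-1}u(x)$. Put
\[
\alpha_i=\left|\frac{\xi_i^{p_i}-1}{\xi_i-1}\right|^2,\qquad
\beta_i=\left|\frac{\psi_i^{q_i}-1}{\psi_i-1}\right|^2.
\]
To the modulus of the determinant, a white end contributes $1$ and a black core contributes $\alpha_i$. The outer end of $C_0$ contributes $\beta_0$ if it is black. The torus $T_i$ contributes $1$ if it is black in $C_i$, and $\beta_i^{-1}$ if it is black in $C_{i-1}$.

In particular the map is bijective. The tuples with vanishing differences define elements of $Z(K_m)$, so evaluation on the basis is onto and the representation is sharp. Moreover,
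\[
\vol_Y=\Bigl(\prod_{i=0}^m\alpha_i^{\eps_i}\beta_i^{\eps'_i}\Bigr)\vol_0,
\]
where $\vol_0$ does not depend on the coloring.

If an entry is not rigid, its factor is $1$. If $\eps_i$ is rigid, then $\alpha_i>1$ when $\xi_i=\exp(2\pi\sqrt{-1}/q_i)$, and $\alpha_i<1$ when $\xi_i^{p_i}$ has that value. The same applies to $\beta_i$. The roots are chosen independently, so we can make every factor of $\vol_Y/\vol_{Y'}$ at least $1$, and one of them larger than $1$.
\end{proof}

To carry this through the remaining cablings, let $N$ be a common multiple of the numbers $p_j-sq_j$, for $1\le j\le n$ and $s\in B'_{j-1}$. Call an admissible representation for $K_j$ \emph{good} if it has the following two properties.
\begin{enumerate}
\item[(i)] The peripheral curve of some slope $s\in B'_j$ acts on $L$ as a scalar.
\item[(ii)] The eigenvalues of $\mu$ on $L$ are not roots of unity, and as a multiset they are invariant under multiplication by $N$th roots of unity.
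\end{enumerate}
The next proof uses Levelt's description of hypergeometric monodromy by companion matrices; see \cite{bh}.

\begin{lemma}\label{cabling}
Let $j\ge 1$, and let $\rho$ be a good representation for $K_{j-1}$. Then $\rho^{\oplus q_j}$ extends to a good representation for $K_j$ with the following property. If $\rho$ is sharp for sides $Y,Y'$ of two $(g,b)$-surfaces, then the extension is sharp for their cables, and the ratio of volumes becomes $(\vol_Y/\vol_{Y'})^{q_j}$.
\end{lemma}

\begin{proof}
Write $(p,q)=(p_j,q_j)$. Let $\ell$ be the curve of slope $s$ in (i), acting on $L$ by $\kappa$. Put $e=p-sq$, so that $|e|\ge q$ and the fiber is $f=\mu^e\ell^q$. Choose integers $k,l$ with $qk-el=1$, and put $y=\mu^k\ell^l$. Then $y^qf^{-l}=\mu$.

The group of $C_j$ is obtained from $\pi_1(T_j)$ by adjoining the core $c$ with the relation $c^q=f$. The element $\mu'=yc^{-l}$ is a meridian of $K_j$. Its conjugates $\mu_i=c^{il}\mu'c^{-il}$, $0\le i<q$, are a free basis for the group of a punctured meridian disk of $U_{j-1}$, and $\mu_0\cdots\mu_{q-1}=\mu$.

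From now on $W$ and $L$ refer to $\rho^{\oplus q}$. We define the action of $c$ separately on $\ker(\mu-1)$ and on $L$. On $\ker(\mu-1)$, let $c$ act as $\ell$. Then $\mu'$ acts trivially there.

Let $\zeta$ be a primitive $|e|$th root of unity. By (ii), $L$ is a sum of $q$-dimensional blocks on which $\mu$ has eigenvalues $t,t\zeta,\dots,t\zeta^{q-1}$. There is one block for each eigenvalue $t\neq1$ of $\rho(\mu)$, counted with multiplicity. On a block, $f$ is the scalar $\varphi=t^e\kappa^q$. The eigenvalues of $y$ are distinct, because $|e|\ge q$ and $k$ is prime to $e$. So $y$ is a companion matrix in a suitable basis.

Let $R$ be the companion matrix of the polynomial $\tau^q-\varphi^l$ in the same basis. Choose integers $l',q'$ with $ll'+qq'=1$, and let $c$ act on the block as $\varphi^{q'}R^{l'}$. Then $c^q=\varphi$ and $c^l=R$. The matrices $y$ and $R$ differ in only one column. Hence $\mu'=yR^{-1}$ fixes a hyperplane, and its remaining eigenvalue is
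\[
\det y/\det R=\theta t,\qquad \theta=(-1)^{q-1}\zeta^{kq(q-1)/2}.
\]
The extension is therefore admissible and satisfies (ii). The curve $f\mu'^{-e}$ has slope $pq-e\in B'_j$, and it acts on $(\mu'-1)W$ by the scalar $\theta^{-e}\kappa^q$. This is (i).

For a cocycle $u$, the value $u(\mu)$ is computed from the values $u(\mu_i)$ by the map
\[
\Phi\colon\bigoplus_i(\mu_i-1)W\to L,\qquad (v_i)\mapsto\sum_i\mu_0\cdots\mu_{i-1}v_i .
\]
Coboundaries show that $\Phi$ is onto. The dimensions agree, so $\Phi$ is an isomorphism.

Next, the restriction map $Z(K_j)\to Z(K_{j-1})$ is onto. To see this, restrict $u\in Z(K_{j-1})$ to $\pi_1(T_j)$. Its component in $L$ is a coboundary, since $\mu-1$ is invertible on $L$, and so it extends over $C_j$. Its component in $\ker(\mu-1)$ factors through $\pi_1(U_{j-1})$, so it extends by pullback.

A basis for the cable of $Y$ is obtained from a basis for $Y$ by replacing each meridian $\gamma\mu\gamma^{-1}$ with the $q$ meridians $\gamma\mu_i\gamma^{-1}$. Thus evaluation for the cable is the composite of restriction, evaluation for $Y$, and $b$ conjugates of $\Phi^{-1}$. It is onto, so the extension is sharp and restriction is an isomorphism. The factor $|\det\Phi|^{-b}$ is the same for $Y$ and $Y'$, and the lemma follows.
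\end{proof}

\begin{proposition}\label{count}
For $0\le m\le n$, the standard splittings $H$ of $E(K_{m-1})$ give exactly $\nu_0\cdots\nu_{m-1}$ isotopy classes of surfaces $\Sigma_n(H)$.
\end{proposition}

\begin{proof}
We may assume that $m\ge1$. Choose the coloring of $H$ from the inside out. Once the inner torus of $C_i$ is colored, there are three choices for its other two ends, and their rigid entries take exactly $\nu_i$ values. Choices with the same rigid entries give isotopic splittings of $C_i$ by Lemma \ref{flex}. So the number of classes is at most $\nu_0\cdots\nu_{m-1}$.

Conversely, suppose that an isotopy carries $\Sigma_n(H)$ to $\Sigma_n(H')$. Let $Y$ be the side of $\Sigma_m(H)$ with $\eps'_m=1$. The isotopy carries the iterated cable of $Y$ to the iterated cable of some side $Y'$ of $\Sigma_m(H')$.

Suppose that the colorings of $Y$ and $Y'$ differ in a rigid entry. Fix $t_0$ of modulus one that is not a root of unity. Sum the representations of Lemma \ref{base} over all $t$ with $t^N=t_0^N$. The sum is good, with $s=p_mq_m$, and it has $\vol_Y\neq\vol_{Y'}$. Applying Lemma \ref{cabling} $n-m$ times, we contradict Lemma \ref{inv}.

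So all rigid entries agree. In particular $Y'$ has $\eps'_m=1$, and $H$ and $H'$ have the same rigid entries.
\end{proof}

\section{Conclusion}\label{conc}

Let $\Sigma$ be an irreducible bridge surface for an arbitrary iterated torus knot $K_n$. Write $\Sigma$ as the amalgamation of a Heegaard surface $H$ for some $E(K_l)$ with a bridge surface $\Sigma_0$ in $M=U_l$. We also allow $M=S^3$ and $\Sigma_0=\Sigma$. Choose this expression so that $\Sigma_0$ has least genus.

Then $H$ is unstabilized and $\Sigma_0$ is irreducible. By Lemma \ref{amalg} and associativity, $\Sigma_0$ is not weakly reducible. The frontier of a neighborhood of a bridge disk is a compressing disk, and $\Sigma_0$ is not perturbed. It follows that $\Sigma_0$ is active.

\begin{proposition}\label{list}
If $K_n$ is nondegenerate, then $M\ne U_n$, and $H$ is standard if it is present. The surface $\Sigma_0$ is obtained by zero or more cablings from the 1-bridge sphere of $K_{-1}$, from some $\Theta_j$, or from a coiled surface.
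\end{proposition}

\begin{proof}
Proposition \ref{heeg} shows that $H$ is standard. If $\Sigma_0$ is peripheral, it is a Heegaard torus of $M$ parallel to $\pd N(K_n)$, so $M=U_n$. Conversely, every active surface in the product $U_n\setminus\eta(K_n)$ is peripheral. Lemma \ref{remov} excludes this case. Now apply Proposition \ref{strong}(3) repeatedly, and then Lemma \ref{cancel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
The first statement follows from Proposition \ref{strong}(1), applied to $\Sigma_0$, and Proposition \ref{heeg}, applied to $H$.

Under the hypotheses of the second statement, a coiled surface for $K_j$ has $j\ge1$ and $s=p_{j-1}q_{j-1}$. By Lemma \ref{ess} it is built from the annulus $A_{j-1}$, so it is a torus. Proposition \ref{list} now shows that $\Sigma_0$ has genus at most one and that $H$ has genus at most $n+1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
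A generic knot is nondegenerate and has no coiled surfaces. The torus $\Theta_m$ is a Heegaard surface for $M$ only if $M=U_{m-1}$, or if $m=0$ and $M=S^3$. By Proposition \ref{list}, every irreducible bridge surface is therefore the iterated cable of the 1-bridge sphere, or one of the surfaces $\Sigma_n(H)$ of genus $m+1\le n+1$. These candidates have type $(g,b_g)$, where $b_g=q_g\cdots q_n$. By Proposition \ref{count}, there are exactly $\nu_0\cdots\nu_{g-2}$ of them in genus $g$.

It remains to check that every candidate is irreducible. Each of the three moves increases $2g+b$, and none decreases $g$ or $g+b$. So a reducible candidate of type $(g,b_g)$ would come, by at least one move, from an irreducible one of type $(g',b_{g'})$, where
\[
g'\le g,\qquad g'+b_{g'}\le g+b_g,\qquad 2g'+b_{g'}<2g+b_g.
\]
The last inequality rules out $g'=g$. If $g'<g$, then $b_{g'}\ge3^{g-g'}b_g>b_g+(g-g')$, which contradicts the second.
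\end{proof}

We have not determined the exact number of irreducible bridge surfaces for non-generic parameters. For nondegenerate knots, Proposition \ref{list} lists the candidates, but we do not know in general which of them coincide, or which amalgamations involving coiled surfaces are irreducible. For degenerate knots, Theorem \ref{bounded} leaves open whether Dehn twists along the tori $T_i$ can produce infinitely many isotopy classes.

\begin{question}
Does every iterated torus knot have only finitely many irreducible bridge surfaces up to isotopy?
\end{question}

\end{document}
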